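\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[left=2cm,right=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Med}{Med}
\DeclareMathOperator{\dist}{dist}

\title[Concentration for non-linear random matrices]{A short proof of concentration of measure for non-linear random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Adamczak's concentration inequalities for neural networks with possibly dependent data and weights. One deterministic inequality covers both bounded and unbounded activation functions and makes the dependence on the dimensions explicit. We also treat independent layers and non-commutative polynomials.
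\end{abstract}

\maketitle

\section{Introduction}

Concentration of measure has been a standard tool in random matrix theory since Guionnet and Zeitouni \cite{GZ} applied it to spectral statistics, viewed as Lipschitz functions of the entries. The matrices produced by neural networks with random weights, whose spectra were studied, e.g., in \cite{PW,LLC,BP}, do not fit directly into this scheme. Every layer involves a matrix product, so the output is in general not a Lipschitz function of the data and the weights taken together.

Adamczak \cite{Ad} proved that the output of a network of fixed depth is nevertheless concentrated when the data, weights and biases are jointly concentrated. No independence is required. This is Theorem 3.1 of \cite{Ad} for bounded activation functions and Theorem 3.7 for general Lipschitz ones. More recently, Louart \cite{Lo} obtained network estimates from a general theorem on products of random Lipschitz constants. They recover the tail rate of Theorem 3.7 when the sample size and the width are comparable.

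The aim of this note is to prove both of Adamczak's theorems, in full, by one short argument with two steps. First, the parameter space carries a single norm in which the centered parameters have size of order one and the normalized output satisfies
\[
 \|\Phi(\xx)-\Phi(\xx')\|_{HS}\le C(1+\tn{\xx}+\tn{\xx'})^{L}\,\tn{\xx-\xx'},
\]
where $L$ is the depth. Such maps are called pseudo-Lipschitz \cite{BM}. Second, a real function with this property is controlled by two Lipschitz functions, namely the norm and the distance to the set on which the function does not exceed its median. We apply the concentration hypothesis to these two. The only other input is the usual net bound on the operator norm, whose proof we include.

Section \ref{sec:notation} describes the model. Section \ref{sec:results} contains the main theorem, then the three other concentration theorems of \cite{Ad}, for which we also give short proofs, and finally a comparison with earlier arguments. The proofs are in Section \ref{sec:proofs}, except for three standard lemmas, which are proved in the Appendix.

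\section{Notation and setting}\label{sec:notation}

\subsection{Preliminary notation}
We write $\|\cdot\|_2$, $\|\cdot\|_{HS}$ and $\|\cdot\|_{op}$ for the Euclidean, Hilbert--Schmidt and operator norms. A tuple of matrices is regarded as a vector in a Euclidean space, and the word \emph{Lipschitz} always refers to this structure. Activation functions act on matrices entry by entry. The column of $n$ ones is $\1_n$. For an integer $d\ge1$ and $t\ge 0$ we put
\[
 \psi_d(t)=\min(t^2,t^{2/d})=\min_{1\le k\le d}t^{2/k}.
\]
The letters $C,c$ denote positive constants. They may change from line to line and depend only on the parameters allowed in the statement being proved.

\subsection{Main setting}
Fix positive integers $L,n,n_0,\ldots,n_L$ and functions $\sigma_0,\ldots,\sigma_{L-1}\colon\R\to\R$. The data $X\in\R^{n_0\times n}$, the weights $W_\ell\in\R^{n_{\ell+1}\times n_\ell}$ and the biases $B_\ell\in\R^{n_{\ell+1}}$, $0\le\ell<L$, are random. The layers of the network are
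\begin{equation}\label{eq:model}
 Z_0=\frac{X}{\sqrt{n_0}},\qquad
 Z_{\ell+1}=\frac{1}{\sqrt{n_{\ell+1}}}\,\sigma_\ell\big(W_\ell Z_\ell+B_\ell\1_n^T\big).
\end{equation}
Let $A_\ell=[W_\ell,B_\ell]$ be $W_\ell$ with the column $B_\ell$ appended, and let $\widetilde z$ denote a matrix $z$ with the row $\1_n^T$ appended. Then $W_\ell z+B_\ell\1_n^T=A_\ell\widetilde z$ and $\|\widetilde z\|_{HS}\le\sqrt n+\|z\|_{HS}$. We set
\[
 \XX=(X,A_0,\ldots,A_{L-1}),\qquad
 \mu=\min\Big(n_0,\frac{n_1}{n},\ldots,\frac{n_L}{n}\Big).
\]

\subsection*{Concentration of measure assumptions}
As in \cite{Ad}, a random vector $Y$ has the \emph{subgaussian concentration property} with constant $\rho$ if
\begin{equation}\label{eq:conc}
 \p(|G(Y)-\Med G(Y)|\ge t)\le2\exp(-t^2/\rho^2)
\end{equation}
for every real $1$-Lipschitz function $G$, every median $\Med G(Y)$ and every $t>0$.

\section{Main results}\label{sec:results}

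Throughout, $F$ is an arbitrary real $1$-Lipschitz function on the relevant space of matrices, and $t>0$. The Lipschitz constant $\lambda$ of the activation functions is taken to be at least $1$, which is no restriction.

\subsection{Bounded and general Lipschitz activation functions}
We treat the two cases under a common set of hypotheses.

\medskip
\textbf{Assumption D}
\begin{enumerate}
 \item $\XX$ satisfies \eqref{eq:conc}.
 \item The matrices $X,W_0,\ldots,W_{L-1}$ have mean zero.
 \item Each $\sigma_\ell$ is $\lambda$-Lipschitz, and the coordinates of $\sigma_\ell(\E B_\ell)$ lie in $[-\tau,\tau]$.
 \item $n_{\ell-1}\le\beta n_\ell$ for $1\le\ell\le L$.
\end{enumerate}

\begin{theorem}\label{thm:main}
Under Assumption D there is $c=c(L,\rho,\lambda,\tau,\beta)>0$ such that
\begin{equation}\label{eq:main}
 \p(|F(Z_L)-\Med F(Z_L)|\ge t)\le2\exp\Big(-c\mu\min_{1\le k\le L+1}n^{(k-1)/k}t^{2/k}\Big).
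\end{equation}
If moreover $\|\sigma_{L-1}\|_\infty\le\kappa$, then
\begin{equation}\label{eq:bounded}
 \p(|F(Z_L)-\Med F(Z_L)|\ge t)\le2\exp\Big(-\frac{c\mu t^2}{1+4\kappa^2}\Big).
\end{equation}
\end{theorem}

\begin{remark}\label{re:full}
Theorem \ref{thm:main} contains Theorems 3.1 and 3.7 of \cite{Ad}. Both assume (1), (2), (4) and Lipschitz activations. The former allows non-centered biases and requires $\|\sigma_\ell\|_\infty\le\kappa$ for all $\ell$, so (3) holds with $\tau=\kappa$. The latter requires $\E B_\ell=0$ and $|\sigma_\ell(0)|\le\tau$, so (3) holds again. Both also assume $n_0\ge\eta$ and $n/n_\ell\le\alpha$ for $\ell\ge1$, which gives
\[
 \mu\ge\min(\eta,1/\alpha).
\]
We thus obtain their inequalities, together with the assertion that the optimal constants tend to infinity as $\alpha\to0$ and $\eta\to\infty$, now with an explicit rate.
\end{remark}

\subsection{Independent layers and additional symmetry}
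Independence removes the condition on consecutive widths, and symmetry improves the rate.

\medskip
\textbf{Assumption I}
\begin{enumerate}
 \item $X,A_0,\ldots,A_{L-1}$ are independent and centered, and each satisfies \eqref{eq:conc}.
 \item Each $\sigma_\ell$ is $\lambda$-Lipschitz and $|\sigma_\ell(0)|\le\tau$.
\end{enumerate}

\textbf{Assumption S}
\begin{enumerate}
 \item Assumption I holds, all $B_\ell$ vanish and all $\sigma_\ell$ are odd.
 \item For every $\ell$, the matrices $W_\ell$ and $-W_\ell$ have the same law.
 \item $n\le\alpha n_\ell$ for $1\le\ell\le L$.
\end{enumerate}

\begin{theorem}\label{thm:independent}
Under Assumption I, the conclusions of Theorem \ref{thm:main} hold with $\E F(Z_L)$ in place of the median and with $c=c(L,\rho,\lambda,\tau)$. Under Assumption S there is $c=c(L,\rho,\lambda,\alpha)>0$ such that
\begin{equation}\label{eq:symmetric}
 \p(|F(Z_L)-\E F(Z_L)|\ge t)\le2\exp\big(-c\min(n,n_0)\psi_{L+1}(t)\big).
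\end{equation}
\end{theorem}

In view of Remark \ref{re:full}, this contains Theorems 3.10 and 3.14 of \cite{Ad}.

\subsection{Non-commutative polynomials in random matrices}
Let $d\ge1$ and let $P\colon(\C^{n\times n})^L\to\C^{n\times n}$ be a sum of monomials
\[
 M_0\,x_{i_1}^{\varepsilon_1}M_1\cdots x_{i_k}^{\varepsilon_k}M_k,
\]
at most one for each choice of $0\le k\le d$, $i\in\{1,\ldots,L\}^k$ and $\varepsilon\in\{1,\ast\}^k$. The deterministic matrices $M_j$ may depend on the monomial and satisfy $\|M_j\|_{op}\le1$. The following is Theorem 3.19 of \cite{Ad}.

\begin{theorem}\label{thm:polynomials}
Let $Y=(X_1,\ldots,X_L)$ be a tuple of centered complex $n\times n$ random matrices satisfying \eqref{eq:conc}, and let $V=P(n^{-1/2}Y)$. There is $c=c(d,L,\rho)>0$ such that
\[
 \p(|F(V)-\Med F(V)|\ge t)\le2\exp\big(-cn\psi_d(t)\big).
\]
\end{theorem}

\subsection{Discussion of earlier proofs}
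The plan of combining a local Lipschitz estimate with concentration of the parameters is common to \cite{Ad}, \cite{Lo} and this note. The difference lies in what is needed to carry it out.

In \cite{Ad} the bounded and unbounded cases are proved separately. Each proof enlarges a set of probability at least $1/4$, defined by a list of norm constraints, and handles the first layer by a separate computation. In the unbounded case the list includes the norms of the hidden layers. These are estimated using the concentration inequality at smaller depth, which leads to a joint probabilistic induction. In our proof the bound on the size of a layer is the special case $\xx'=0$ of the deterministic bound \eqref{eq:key} on its increments. No probabilistic estimate on hidden layers is needed, no set of constraints is formed, and the dimensions enter the exponent through one comparison of norms.

Louart \cite[Theorem 3.6, Proposition 3.9, Example 3.10]{Lo} keeps several random Lipschitz factors and combines their quantile functions through a geometric Hardy average. This gives explicit dependence on the depth and covers heavy tails, neither of which we pursue. For Theorem \ref{thm:main} that machinery can be dispensed with. Our only factor is a power of a norm, and the triangle inequality controls it at every point near the random one. For the same reason we avoid truncation, Lipschitz extension and the resulting comparison of medians, used for related problems in \cite{MS,Fr}.

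The individual tools are not new. Applying concentration to the distance from a sublevel set at the median is the classical argument of L\'evy (see \cite[Chapter 1]{Le}, and \cite{LC} for its use with functions that are Lipschitz only on a subset). Perturbation bounds for networks in terms of operator norms of the weights are familiar in learning theory, see, e.g., \cite{NBS}. Facts (a)--(c) in the proof of Theorem \ref{thm:independent} come from \cite{Ad}. Our contribution to that proof is to replace the two inductions on tail bounds by a single union bound.

\section{Proofs}\label{sec:proofs}

\subsection{Auxiliary lemmas}
The first three lemmas are standard. Their proofs, a few lines each, are in the Appendix.

\begin{lemma}\label{le:mean}
Let $Y$ satisfy \eqref{eq:conc} and let $\xi$ be a real $K$-Lipschitz function of $Y$. Then for $u>0$, $p\ge1$ and a universal constant $C$,
\[
 \p(|\xi-\E\xi|>K\rho u)\le50e^{-u^2/2},\qquad
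 (\E|\xi-\E\xi|^p)^{1/p}\le CK\rho\sqrt p.
\]
\end{lemma}

\begin{lemma}\label{le:net}
Let $Y$ satisfy \eqref{eq:conc} and let $U$ be a centered real $k\times k'$ matrix which is a $K$-Lipschitz function of $Y$. Then $\E\|U\|_{op}\le CK\rho\sqrt{k+k'}$ with a universal constant $C$.
\end{lemma}

\begin{lemma}\label{le:tails}
Let $m>0$, $K\ge2$, and suppose that $\p(|\xi|>Ks(1+s)^{d-1})\le Ke^{-ms^2/K}$ for all $s>0$. Then $\p(|\xi|\ge t)\le2\exp(-cm\psi_d(t))$ for all $t>0$, with $c=c(d,K)$.
\end{lemma}

The next lemma is the probabilistic step of the main proof.

\begin{lemma}\label{le:distance}
Let $Y\in\R^N$ satisfy \eqref{eq:conc} and let $m,K>0$. Let $\tn{\cdot}$ be a norm on $\R^N$ such that $\tn{x}\le\|x\|_2/\sqrt m$ for all $x$ and $\E\tn{Y}\le K$. If $f\colon\R^N\to\R$ satisfies
\[
 |f(x)-f(y)|\le K(1+\tn{x}+\tn{y})^{d-1}\,\frac{\|x-y\|_2}{\sqrt m}\qquad(x,y\in\R^N),
\]
then $\p(|f(Y)-\Med f(Y)|\ge t)\le2\exp(-cm\psi_d(t))$ for all $t>0$, with $c=c(d,\rho,K)$.
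\end{lemma}

\begin{proof}
Put $M=\Med f(Y)$ and $\delta(x)=m^{-1/2}\dist(x,\{f\le M\})$, where the distance is Euclidean. Both $\delta$ and $\tn{\cdot}$ are $m^{-1/2}$-Lipschitz. Zero is a median of $\delta(Y)$, and $\Med\tn{Y}\le2K$ by Markov's inequality. Hence, by \eqref{eq:conc}, for $s>0$ we have
\[
 \delta(Y)\le s\quad\text{and}\quad\tn{Y}\le2K+s
\]
with probability at least $1-4e^{-ms^2/\rho^2}$. On this event the point $y$ of the closed set $\{f\le M\}$ nearest to $Y$ satisfies $\tn{y}\le\tn{Y}+s$, so
\[
 f(Y)-M\le f(Y)-f(y)\le Ks(1+4K+3s)^{d-1}.
\]
Repeat this with $-f$ and $-M$, and apply Lemma \ref{le:tails}.
\end{proof}

\subsection{Bounded and general Lipschitz activation functions}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Y=\XX-\E\XX$ and $m=\mu n=\min(nn_0,n_1,\ldots,n_L)$. For a deterministic tuple $\xx=(x,a_0,\ldots,a_{L-1})$ of the same shape as $\XX$, define
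\[
 \tn{\xx}=\max\Big(\frac{\|x\|_{HS}}{\sqrt{nn_0}},\frac{\|a_0\|_{op}}{\sqrt{n_1}},\ldots,\frac{\|a_{L-1}\|_{op}}{\sqrt{n_L}}\Big)\le\frac{\|\xx\|_2}{\sqrt m}.
\]
Apply Lemma \ref{le:net} to $X$, written as a single column, and to the $n_{\ell+1}\times(n_\ell+1)$ matrices $A_\ell-\E A_\ell$. Bounding the maximum by the sum gives
\begin{equation}\label{eq:size}
 \E\tn{Y}\le C\rho(L+1)\sqrt{2+\beta}.
\end{equation}

Let $z_\ell(\xx)$ be the layers of the network with parameters $\E\XX+\xx$. Since $X$ and the $W_\ell$ are centered,
\[
 z_0(\xx)=\frac{x}{\sqrt{n_0}},\qquad
 z_{\ell+1}(\xx)=\frac1{\sqrt{n_{\ell+1}}}\,\sigma_\ell\big(a_\ell\widetilde z_\ell(\xx)+(\E B_\ell)\1_n^T\big).
\]
Thus $Z_\ell=z_\ell(Y)$, and $\|z_\ell(0)\|_{HS}\le\tau\sqrt n$ by item (3) of Assumption D. We claim that for all $\xx,\xx'$,
\begin{equation}\label{eq:key}
 \|z_\ell(\xx)-z_\ell(\xx')\|_{HS}\le(1+\tau)\sqrt n\,\lambda^\ell\,(1+\tn{\xx}+\tn{\xx'})^\ell\,\tn{\xx-\xx'}.
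\end{equation}
For $\ell=0$ this follows from the definition of the norm. Assume it for some $\ell<L$, and write $r=1+\tn{\xx}+\tn{\xx'}$ and $Q=(1+\tau)\sqrt n(\lambda r)^\ell$. The claim for the pair $(\xx',0)$ gives
\[
 \|\widetilde z_\ell(\xx')\|_{HS}\le\sqrt n+\tau\sqrt n+Q\tn{\xx'}\le Q(1+\tn{\xx'}).
\]
Using the claim for the pair $(\xx,\xx')$ as well, we get
\begin{align*}
 \|z_{\ell+1}(\xx)-z_{\ell+1}(\xx')\|_{HS}
 &\le\frac{\lambda}{\sqrt{n_{\ell+1}}}\Big(\|a_\ell\|_{op}\|z_\ell(\xx)-z_\ell(\xx')\|_{HS}+\|a_\ell-a_\ell'\|_{op}\|\widetilde z_\ell(\xx')\|_{HS}\Big)\\
 &\le\lambda Q\big(\tn{\xx}+1+\tn{\xx'}\big)\tn{\xx-\xx'}=\lambda rQ\,\tn{\xx-\xx'},
\end{align*}
which is \eqref{eq:key} for $\ell+1$.

By \eqref{eq:size} and \eqref{eq:key}, Lemma \ref{le:distance} applies to $f(\xx)=F(z_L(\xx))/\sqrt n$ with $d=L+1$. It gives
\[
 \p(|F(Z_L)-\Med F(Z_L)|\ge t)\le2\exp\big(-c\mu n\,\psi_{L+1}(t/\sqrt n)\big),
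\]
which is \eqref{eq:main}.

Finally, if $\|\sigma_{L-1}\|_\infty\le\kappa$, then $\|Z_L\|_{HS}\le\kappa\sqrt n$, so the left-hand side vanishes for $t>2\kappa\sqrt n$. For $u=t/\sqrt n\le2\kappa$ we have $\psi_{L+1}(u)\ge\min(u^2,1)\ge u^2/(1+4\kappa^2)$. This proves \eqref{eq:bounded}.
\end{proof}

\subsection{Independent layers and additional symmetry}

\begin{proof}[Proof of Theorem \ref{thm:independent}]
Consider the random maps $T_\ell(z)=n_{\ell+1}^{-1/2}\sigma_\ell(A_\ell\widetilde z)$, so that $Z_{\ell+1}=T_\ell(Z_\ell)$. Define a $1$-Lipschitz function $h$ and a number $R\ge1$ by
\begin{align*}
 h(z)&=\sqrt n+\|z\|_{HS},& R&=\sqrt n&&\text{in case I},\\
 h(z)&=\|z\|_{op},& R&=\sqrt{1+n/n_0}&&\text{in case S}.
\end{align*}
Lemma \ref{le:net}, applied to $X$ as a column in case I and as a matrix in case S, gives $\E h(Z_0)\le CR$. For deterministic $z,z'$ we have:
\begin{enumerate}
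 \item[(a)] $T_\ell(z)$ is a $\lambda h(z)/\sqrt{n_{\ell+1}}$-Lipschitz function of $A_\ell$ (of $W_\ell$ in case S);
 \item[(b)] $\E\|T_\ell(z)-T_\ell(z')\|_{HS}\le C\|z-z'\|_{HS}$;
 \item[(c)] $\E h(T_\ell(z))\le Ch(z)$.
\end{enumerate}
Indeed, (a) follows from $\|av\|_{HS}\le\|a\|_{HS}\|v\|_{op}$. Next, Lemma \ref{le:mean} with $p=2$, applied to each entry of $A_\ell v$, gives $\E\|A_\ell v\|_{HS}^2\le Cn_{\ell+1}\|v\|_{HS}^2$ for deterministic $v$. Taking $v=\widetilde z-\widetilde z'$ proves (b). Taking $v=\widetilde z$ and using $|\sigma_\ell(u)|\le\tau+\lambda|u|$ proves (c) in case I. In case S the matrix $T_\ell(z)$ is centered by symmetry, so (c) follows from (a), Lemma \ref{le:net} and $n\le\alpha n_{\ell+1}$.

Let $G_L=F$ and $G_\ell(z)=\E G_{\ell+1}(T_\ell(z))$. By (b), all $G_\ell$ are $C$-Lipschitz, and $\E G_0(Z_0)=\E F(Z_L)$ by independence. Put $m=\min(R^2n_0,n_1,\ldots,n_L)$ and fix $s>0$. Apply Lemma \ref{le:mean} with $u=s\sqrt m$ to $G_0(Z_0)$ and $h(Z_0)$. Apply it also, conditionally on $Z_\ell$, to $G_{\ell+1}(Z_{\ell+1})$ and $h(Z_{\ell+1})$. By (a), (c) and the union bound, with probability at least $1-100(L+1)e^{-ms^2/2}$ we have, for all $\ell<L$,
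\begin{align*}
 |G_0(Z_0)-\E F(Z_L)|&\le CsR,& h(Z_0)&\le C(1+s)R,\\
 |G_{\ell+1}(Z_{\ell+1})-G_\ell(Z_\ell)|&\le Cs\,h(Z_\ell),& h(Z_{\ell+1})&\le C(1+s)h(Z_\ell).
\end{align*}
Iterating the right column and summing the left one gives $|F(Z_L)-\E F(Z_L)|\le CRs(1+s)^L$ on this event. By Lemma \ref{le:tails},
\[
 \p(|F(Z_L)-\E F(Z_L)|\ge t)\le2\exp\big(-cm\,\psi_{L+1}(t/R)\big).
\]
In case I we have $m=\mu n$, and we finish as in the proof of Theorem \ref{thm:main}. In case S we have $\psi_{L+1}(t/R)\ge\psi_{L+1}(t)/R^2$, $m\ge n/\max(1,\alpha)$ and $n/R^2\ge\min(n,n_0)/2$, which gives \eqref{eq:symmetric}.
\end{proof}

\begin{remark}
The norm estimates accompanying the theorems in \cite{Ad} also follow. Under Assumption D, inequality \eqref{eq:key} with $\xx'=0$ gives $\|Z_L\|_{HS}\le C\sqrt n(1+\tn{Y})^{L+1}$, so $\E\|Z_L\|_{HS}\le C\sqrt n$ by \eqref{eq:size} and Lemma \ref{le:mean}. Under Assumption I or S, iterating (c) gives $\E h(Z_L)\le CR$.
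\end{remark}

\subsection{Non-commutative polynomials in random matrices}

\begin{proof}[Proof of Theorem \ref{thm:polynomials}]
For $\xx=(x_1,\ldots,x_L)$ let $\tn{\xx}=n^{-1/2}\max_i\|x_i\|_{op}\le\|\xx\|_2/\sqrt n$. Lemma \ref{le:net}, applied to the real and imaginary parts of the $X_i$, gives $\E\tn{Y}\le CL\rho$. In each monomial, change the factors from $\xx$ to $\xx'$ one at a time. Estimate the difference of two factors in the Hilbert--Schmidt norm and all remaining factors in the operator norm. The number of monomials is bounded in terms of $d$ and $L$, so
\[
 \|P(n^{-1/2}\xx)-P(n^{-1/2}\xx')\|_{HS}\le C(1+\tn{\xx}+\tn{\xx'})^{d-1}\frac{\|\xx-\xx'\|_2}{\sqrt n}.
\]
Now apply Lemma \ref{le:distance} with $m=n$ to $f(\xx)=F(P(n^{-1/2}\xx))$.
\end{proof}

\appendix
\section{Additional proofs}

\begin{proof}[Proof of Lemma \ref{le:mean}]
The case $K=0$ is trivial, so by scaling assume $K\rho=1$. Integrating \eqref{eq:conc} gives $|\E\xi-\Med\xi|\le\sqrt\pi$. Hence
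\[
 \p(|\xi-\E\xi|>u)\le2e^{-(u-\sqrt\pi)_+^2}\le2e^{\pi}e^{-u^2/2}\le 50e^{-u^2/2}.
\]
Integrating once more, $\E|\xi-\E\xi|^p\le50\cdot2^{p/2}\Gamma(1+p/2)\le(C\sqrt p)^p$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:net}]
By comparison of volumes, the unit spheres of $\R^k$ and $\R^{k'}$ have $1/4$-nets $\mathcal N$ and $\mathcal N'$ with at most $9^k$ and $9^{k'}$ points. Replacing unit vectors $u,v$ by nearest points of the nets changes $u^TUv$ by at most $\|U\|_{op}/2$, so $\|U\|_{op}\le2\max_{u\in\mathcal N,v\in\mathcal N'}|u^TUv|$. Each $u^TUv$ is centered and $K$-Lipschitz in $Y$. Lemma \ref{le:mean} with $p=k+k'$ therefore gives
\[
 \E\|U\|_{op}\le2\Big(\sum_{u\in\mathcal N,v\in\mathcal N'}\E|u^TUv|^p\Big)^{1/p}\le18CK\rho\sqrt{p}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:tails}]
Take $s=\min(t,t^{1/d})/(2^dK)$. Then $Ks(1+s)^{d-1}\le2^{d-1}K\max(s,s^d)<t$, so $\p(|\xi|\ge t)\le\min(1,Ke^{-ms^2/K})$. With $\theta=1/\log_2K\le1$, this minimum is at most $(Ke^{-ms^2/K})^\theta=2e^{-\theta ms^2/K}$. Finally, $s^2=\psi_d(t)/(2^dK)^2$.
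\end{proof}

\end{document}
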